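\documentclass{amsart}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\K}{{\mathbb K}}
\newcommand{\CP}{{\mathbb C}P}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\din}{\partial_{\mathrm{in}}}
\newcommand{\dout}{\partial_{\mathrm{out}}}

\begin{document}

\title[The non-trivial string operations]{On the non-triviality of cobordism operations in string topology of Gorenstein spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\footnote[0]{{\it 2020 Mathematics Subject Classification}: 55P50, 57R56, 55R35, 57P10.\\
{\it Key words and phrases.} String topology, Gorenstein space, classifying space, topological quantum field theory, block of defect zero.}


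\begin{abstract}
We determine, over every field, which surfaces can act non-trivially on the loop homology of a simply-connected Gorenstein space. All operations of positive genus vanish, which answers a question of Wakatsuki. An operation with at least two inputs and two outputs vanishes unless the space satisfies Poincar\'e duality and has non-zero Euler characteristic. Among spaces with arbitrary fundamental group, positive genus occurs only for classifying spaces of finite groups with a block of defect zero. We also prove that a simply-connected space of finite type is Gorenstein as soon as its diagonal has a non-degenerate umkehr map. The vanishing theorem extends to labeled open-closed theories; for the classifying space of a compact connected Lie group it holds for all labels and in all characteristics.
\end{abstract}

\maketitle

\section{Introduction}

The loop product of Chas and Sullivan \cite{C-S} is one operation of a $2$-dimensional topological quantum field theory (TQFT) on the homology of the free loop space of a closed oriented manifold \cite{C-G}. Operations of the same kind have been defined for orbifolds \cite{L-U-X}, for stacks \cite{B-G-N-X}, for classifying spaces \cite{C-M, H-L} and for Poincar\'e duality spaces \cite{Bi}. F\'elix and Thomas \cite{F-T} placed the simply-connected examples in one framework, that of Gorenstein spaces.

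The first question about such a theory is which of its operations are non-zero. For manifolds it was answered by Tamanoi \cite{T1}: the operation of a surface vanishes if the genus is positive or if there are three or more outputs. He also proved the vanishing in positive genus for the classifying space $BG$ of a connected Lie group \cite{T2}. Kuribayashi, Menichi and Naito extended it to simply-connected Poincar\'e duality spaces and left the case of a general Gorenstein space open \cite[Theorem 2.13]{K-M-N}. Rational triviality results are due to Naito \cite{N} and Wakatsuki \cite{W1}, and Wakatsuki \cite{W2} asked whether some Gorenstein space has a non-trivial operation of genus one. For the labeled open-closed TQFT of $BG$ constructed by Guldberg \cite{G}, the question was taken up by Kuribayashi \cite{K}. For labels of maximal rank, and under restrictions on the characteristic, he showed that a cylinder with one labeled hole acts non-trivially and that two holes force the operation to vanish. In this article we settle the question for the closed theory of all Gorenstein spaces, and we draw the consequences for labeled theories.

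Coefficients are taken in a field $\K$ throughout. A simply-connected space $X$ whose homology is of finite type is {\it Gorenstein of dimension $d$} if
\[
E(X):=\Ext_{C^*(X)}(\K, C^*(X))
\]
is one-dimensional and lies in degree $d$; see \cite{FHT}. The integer $d$ may be negative; for instance $d=-\dim G$ for $X=BG$. The homology $V=H_*(LX)$ of the free loop space then carries a loop product $\mu$ and a loop coproduct $\delta$, both of degree $-d$. The connected surface of genus $g$ with $p\geq 1$ incoming and $q\geq 1$ outgoing circles acts by
\[
\mu_{g,p,q}=\delta^{(q)}\circ(\mu\circ\delta)^g\circ\mu^{(p)} : V^{\otimes p}\to V^{\otimes q},
\]
where $\mu^{(p)}$ and $\delta^{(q)}$ are the iterated product and coproduct. Our main theorem is the following.

\begin{thm}\label{thm:main}
Let $X$ be a simply-connected Gorenstein space with $\widetilde H_*(X)\neq 0$.
\begin{enumerate}
\item[(i)] We have $\mu\circ\delta=0$. Hence $\mu_{g,p,q}=0$ for $g\geq 1$.
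\item[(ii)] We have $\delta\circ\mu\neq 0$ if and only if $H^*(X)$ is a Poincar\'e duality algebra and $\chi(X)\neq 0$ in $\K$. In that case $\mu_{0,p,q}\neq 0$ exactly when $q\leq 2$.
\item[(iii)] The space $\CP^\infty\vee\CP^\infty$ is Gorenstein and does not satisfy Poincar\'e duality. All of its operations $\mu_{0,p,1}$ and $\mu_{0,1,q}$ are non-zero.
\end{enumerate}
Consequently, $\mu_{g,p,q}$ is non-zero for some such $X$ if and only if $g=0$ and either $p=1$ or $q\leq 2$.
\end{thm}

Part (i) is a special case of a result which needs no hypothesis on the fundamental group and no finiteness. Let $\Delta_!\K$ be the local system on $X\times X$ whose stalk at $(a,b)$ is the chain complex of the space of paths from $a$ to $b$. A {\it diagonal class} of degree $d$ is an element $\theta\in H^d(X\times X;\Delta_!\K)$. It is {\it symmetric} if the interchange of the two factors preserves it up to sign. Such a class is the datum from which $\mu$ and $\delta$ are built. Gorenstein spaces carry one, and so do the Borel constructions of oriented actions of compact Lie groups on manifolds, compact or not; see Section 2.

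\begin{thm}\label{thm:blocks}
Let $X$ be a path-connected space with fundamental group $\pi$ and with a non-zero symmetric diagonal class of degree $d$. Then $\mu\circ\delta\neq 0$ if and only if $d=0$, the universal cover of $X$ is $\K$-acyclic, $\pi$ is finite, and $\K\pi$ has a block of defect zero. In that case $\mu_{g,1,1}\neq0$ for every $g$.
\end{thm}

In characteristic zero every block counts as having defect zero. The next theorem says that the framework of F\'elix and Thomas contains every simply-connected space of finite type with a non-degenerate diagonal class.

\begin{thm}\label{thm:Gorenstein}
Let $X$ be a simply-connected space with homology of finite type and let $b\in X$. The following are equivalent.
\begin{enumerate}
\item[(a)] $X$ is Gorenstein.
\item[(b)] $E(X)$ is non-zero, and it vanishes in all sufficiently negative cohomological degrees.
\item[(c)] $X$ has a diagonal class whose restriction to $X\times\{b\}$ is non-zero.
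\end{enumerate}
The class in {\rm (c)} is then symmetric and unique up to a scalar. In particular, the dimension of $E(X)$ is $0$, $1$ or $\infty$.
\end{thm}

For finite complexes, statements of this kind are due to F\'elix, Halperin and Thomas \cite{FHT} and to Klein \cite{Kl}. For discrete groups there is a theorem of Farrell \cite{Fa}. We do not know of an earlier proof for spaces of infinite dimension.

We finally turn to labeled theories, whose definition is recalled in Appendix A. A {\it window} of a cobordism is a boundary circle lying entirely in the free boundary; these are the holes of \cite{K}.

\begin{thm}\label{thm:labeled}
Consider a labeled open-closed TQFT whose closed part is $(H_*(LX),\mu,\delta)$, where $X$ is path-connected, has a non-zero symmetric diagonal class, and is not one of the exceptional spaces of Theorem \ref{thm:blocks}. Let $\Sigma$ be a connected cobordism with non-empty incoming and outgoing boundaries, and suppose that $\mu_\Sigma\neq0$.
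\begin{enumerate}
\item[(i)] The surface $\Sigma$ has genus zero and at most one window.
\item[(ii)] If $X=BG$ for a compact connected Lie group $G\neq 1$, then moreover the whole incoming boundary of $\Sigma$ lies on a single boundary circle.
\end{enumerate}
\end{thm}

This applies to Guldberg's theory with arbitrary labels and over any field, and so removes the hypotheses from the vanishing statement for two holes in \cite{K}. The main theorem of \cite{K} shows that one window is allowed. For a manifold with submanifolds as labels, (i) goes back to Tamanoi \cite{T3}. Theorem \ref{thm:labeled} holds for any labeled extension of the closed theory; we do not construct new extensions here.

The plan is as follows. Section 2 reviews the operations and establishes the relations among them that we need. Theorems \ref{thm:Gorenstein} and \ref{thm:blocks} and the first two parts of Theorem \ref{thm:main} are proved in Section 3. Appendix A treats labeled theories, and Appendix B contains the example of Theorem \ref{thm:main} (iii).

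\section{A brief review of the string operations}

We describe umkehr maps by means of local systems, as is done in \cite{C-K} and \cite{Bi}. Spaces have CW homotopy type, and pullbacks and fibres are meant in the homotopy sense. A {\it local system} on $Z$ is a functor from the fundamental $\infty$-groupoid of $Z$ to the derived $\infty$-category of $\K$. For connected $Z$ this is the same as a DG module over $C_*(\Omega Z)$. For $f:W\to Z$, the restriction $f^*$ has a left adjoint $f_!$ and a right adjoint $f_*$, and both satisfy base change. The stalks of $f_!\K$ and $f_*\K$ are the chains and the cochains of the fibre of $f$.

A {\it Gysin class} of degree $n$ for $f$ is an element $\alpha\in H^n(Z;f_!\K)$, that is, a morphism $\K\to f_!\K[n]$. On taking homology it gives a map
\[
\alpha_*:H_*(Z)\to H_{*-n}(W).
\]
Gysin classes can be pulled back along maps $Z'\to Z$, pushed forward along maps $W\to W'$ over $Z$, and composed. The maps $\alpha_*$ are natural for these three constructions. Pushing $\alpha$ forward to $Z$ itself gives a class in $H^n(Z)$, and $f_*\circ\alpha_*$ is the cap product with that class, up to sign.

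If $\alpha$ and $\beta$ are Gysin classes for $W\to Z$ and $W'\to Z$, their cup product $\alpha\beta$ is a Gysin class for $W\times_ZW'\to Z$. It is the composite of $\alpha$ with the pullback of $\beta$ to $W$, and $\alpha\beta=(-1)^{|\alpha||\beta|}\beta\alpha$. This description proves the following lemma, since homotopic maps induce the same pullback.

\begin{lem}\label{lem:slide}
Let $\alpha$ and $\beta$ be Gysin classes for $W\to Z$ and $Y'\to Y$. Let $h,h':Z\to Y$ be maps, and choose a homotopy between their composites with $W\to Z$. Then the induced equivalence $W\times_Zh^*Y'\simeq W\times_Zh'^*Y'$ carries $\alpha\cdot h^*\beta$ to $\alpha\cdot h'^*\beta$.
\end{lem}

Fix a diagonal class $\theta$ of degree $d$; it is a Gysin class for $\Delta:X\to X\times X$. For maps $a,a':Z\to X$, let $Z(a,a')$ be the space of pairs consisting of a point $z\in Z$ and a path $e$ from $a(z)$ to $a'(z)$. Pulling back $\theta$ gives a Gysin class $\theta(a,a')$ for $Z(a,a')\to Z$. We refer to the map $\theta(a,a')_*$ as {\it attaching an edge} $e:a\to a'$.

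By Lemma \ref{lem:slide}, an end of an edge may be {\it slid} along another edge, or along a path which is already present on $Z$. The order of two edges affects only the sign. If $\theta$ is symmetric, so does the reversal of an edge.

We compose paths from left to right. The loop product is defined on pairs of loops $x,y$, based at $a,a'$, by attaching an edge $e:a\to a'$ and forming the loop $x\,eye^{-1}$. The loop coproduct is defined on loops $x$, based at $a$, by attaching an edge $\ell:a\to a$ and forming the pair $(x\ell^{-1},\ell)$. Sliding the end of $\ell$ backwards along $x$ gives the usual description by an edge from $x(0)$ to $x(\frac12)$.

The next lemma is known for manifolds \cite{C-G}, for classifying spaces \cite{C-M} and, over the rationals, for Gorenstein spaces \cite{N}.

\begin{lem}\label{lem:Frobenius}
Let $\theta$ be symmetric. Up to sign, $\mu$ is commutative and associative, $\delta$ is cocommutative and coassociative, and
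\[
\delta\circ\mu=\pm(\mu\otimes1)\circ(1\otimes\delta)=\pm(1\otimes\mu)\circ(\delta\otimes 1).
\]
\end{lem}

\begin{proof}
By naturality, each side of each relation is obtained by attaching edges and then forming a tuple of loops. We give a substitution, made of slides and reversals, which turns one tuple into the other up to free homotopy. The loops $x,y,z$ are based at $a,a',a''$.

For commutativity, the loops are $x\,eye^{-1}$ and $y\,e'xe'^{-1}$, and we put $e'=e^{-1}$.

For associativity, the loops are $x\,eye^{-1}fzf^{-1}$ with $f:a\to a''$, and $x\,e(yf'zf'^{-1})e^{-1}$ with $f':a'\to a''$. We put $f=ef'$.

For cocommutativity, the pairs are $(x\ell^{-1},\ell)$ and $(\ell',x\ell'^{-1})$, and we put $\ell'=x\ell^{-1}$.

For coassociativity, the triples are $(x\ell^{-1}m^{-1},m,\ell)$ and $(x\ell'^{-1},\ell'm'^{-1},m')$. We put $\ell'=m\ell$ and $m'=\ell$.

For the first Frobenius relation, the pairs are $(x\,eye^{-1}\ell^{-1},\ell)$ with $\ell:a\to a$, and $(x\,ey\ell'^{-1}e^{-1},\ell')$ with $\ell':a'\to a'$. We put $\ell=e\ell'e^{-1}$. The second relation follows from the first by commutativity and cocommutativity.
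\end{proof}

By the usual normal form for these relations \cite{Ko}, every composite of $\mu$'s and $\delta$'s which forms a connected surface of type $(g,p,q)$ equals $\pm\mu_{g,p,q}$.

\begin{rem}\label{rem:examples}
(i) Let $B$ be simply-connected, and let $B$ and the fibre of $f:W\to B$ have homology of finite type. The functor $C^*(B;-)$ from local systems to $C^*(B)$-modules has the left adjoint $-\otimes^{\mathbb L}_{C^*(B)}\K$. By the Eilenberg-Moore theorem, the counit of this adjunction is an equivalence on $f_*\K$. Since $f_*\K$ and $f_!\K$ are dual to each other, we obtain
\[
\Ext^*_{C^*(B)}(C^*(W),C^*(B))\cong \Ext^*(f_*\K,\K)\cong H^*(B;f_!\K).
\]
Taking for $f$ the inclusion $b$ of a point of $X$ gives $E(X)\cong H^*(X;b_!\K)$, as in \cite{FHT}. Taking $f=\Delta$ identifies diagonal classes with the shriek maps $\Delta^!$ of \cite{F-T}. The shriek map of a pullback of $\Delta$ is the unique module map compatible with $\Delta^!$; see \cite[Section 2]{K-M-N}. It is therefore the one induced by the pullback of $\theta$. Thus, for a Gorenstein space and the class of Theorem \ref{thm:Gorenstein}, our $\mu$ and $\delta$ are those of F\'elix and Thomas up to non-zero scalars.

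(ii) Let a compact Lie group $G$ act smoothly on a manifold $M$ without boundary, preserving orientations of $M$ and of the Lie algebra. For $X=EG\times_GM$ the diagonal factors as
\[
X\to X\times_{BG}X\to X\times X.
\]
The second map is a bundle with fibre $G$. The fundamental class of $G$ is a Gysin class for it, which induces integration along the fibre. The equivariant Thom class of the diagonal of $M$ is a Gysin class for the first map. The interchange preserves both up to sign, so their composite is a symmetric diagonal class of degree $\dim M-\dim G$. When $M$ is a point, we recover the operations of \cite{C-M}, which form the closed part of Guldberg's theory.
\end{rem}

\section{Proof of the main results}

The argument has four steps.
\begin{enumerate}
\item We slide an arbitrary class of $E(X)$ past a diagonal class. This proves Theorem \ref{thm:Gorenstein}.
\item We express a matrix coefficient of $\mu\circ\delta$ as the trace of an operator of finite rank on $V$.
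\item We describe this operator once by a homology class and once by a cohomology class of the opposite degree. As $V$ vanishes in negative degrees, only $V_0$ can contribute.
\item We compute the action of $V_0$. This is where finite groups and Poincar\'e duality appear.
\end{enumerate}
Every sign written $\pm$ below depends only on the degrees of the elements involved.

\begin{proof}[Proof of Theorem \ref{thm:Gorenstein}]
Write $E=E(X)=H^*(X;b_!\K)$. It is clear that (a) implies (b).

Assume (b), and let $d$ be the lowest degree in which $E$ is non-zero. Push $\Delta_!\K$ forward along the second projection to obtain $D=(pr_2)_*\Delta_!\K$. By base change, the stalk of $D$ has cohomology $E$. As $X$ is simply-connected and $E$ vanishes below degree $d$, restriction to $X\times\{b\}$ is an isomorphism
\begin{equation}\label{eq:lowest}
H^d(X\times X;\Delta_!\K)=H^d(X;D)\cong H^0(X;E^d)=E^d .
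\end{equation}
This gives (c).

Assume (c), and let $\theta$ be such a class, of degree $d$. Let $\theta'\neq 0$ and $\theta''$ be the elements of $E^d$ obtained by restricting $\theta$ to $X\times\{b\}$ and to $\{b\}\times X$, where in the second case we reverse the path. Take any $w\in E^n$. Denote by $x$ and $y$ the two projections of $Z=X\times X$. The pullbacks $w(x)$ and $w(y)$ are Gysin classes for $Z(x,b)\to Z$ and $Z(y,b)\to Z$.

The product $\theta(x,y)\,w(x)$ is a Gysin class for the space of pairs of paths $e:x\to y$ and $r:x\to b$. We apply Lemma \ref{lem:slide} to it in two ways. First we slide the start of $r$ along $e$, and then the end of $e$ along the new path $e^{-1}r:y\to b$. Alternatively we slide the start of $e$ along $r$. This gives
\[
\theta(x,y)\,w(x)=\theta(x,y)\,w(y)=\theta(x,b)\,w(y),\qquad
\theta(x,y)\,w(x)=\theta(b,y)\,w(x).
\]
In both cases $(e,r)$ is replaced by the pair of paths $(r,e^{-1}r)$ from $x$ and $y$ to $b$. Therefore
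\begin{equation}\label{eq:swap}
\theta'\times w=(-1)^{dn}\,w\times\theta''\quad\text{in}\quad H^*(X\times X;b_!\K\boxtimes b_!\K).
\end{equation}

The cross product from $E\otimes E$ to this group is injective. Indeed, $H_*(\Omega X)$ is of finite type, so $b_!\K$ is the dual of $N=b_*\K$ and $b_!\K\boxtimes b_!\K$ is the dual of $N\boxtimes N$. With $Q=H_*(X;N)$, the cross product is then the canonical injection $Q^*\otimes Q^*\to(Q\otimes Q)^*$.

So \eqref{eq:swap} holds in $E\otimes E$. As $\theta'\neq 0$, it forces $w$ to be a multiple of $\theta'$. Hence $E=\K\theta'$, which is (a). Now \eqref{eq:lowest} shows that $\theta$ is unique up to a scalar. For $w=\theta'$, equation \eqref{eq:swap} gives $\theta''=(-1)^d\theta'$, and so $\theta$ is symmetric by \eqref{eq:lowest}.
\end{proof}

The next proposition is purely algebraic. In a TQFT with a unit and a counit, it is familiar that a handle computes a trace; see \cite{M-S}. The point here is that the trace formula survives without them and in infinite dimensions.

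\begin{prop}\label{prop:trace}
Let $V$ be a graded vector space with $V_n=0$ for $n<0$. Let $\mu$ and $\delta$ be maps of degree $-d$ satisfying the relations of Lemma \ref{lem:Frobenius}.
\begin{enumerate}
\item[(i)] If $d\neq0$, or if $d=0$ and every element of $V_0$ is nilpotent, then $\mu\circ\delta=0$.
\item[(ii)] If $V\cdot V_0=0$, then $\delta\circ\mu=0$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $x\in V$ be homogeneous, and let $\tau$ be a functional supported on a single degree $t$. Write $\delta(x)=\sum_ix_i'\otimes x_i''$, a finite sum of homogeneous terms. Put $j=|x|-d-t$ and
\[
u=(1\otimes\tau)\delta(x)\in V_j,\qquad f=\tau(-\cdot x).
\]
The functional $f$ is supported on $V_{-j}$. Define $T:V\to V$, of degree $j-d$, by $T(y)=(1\otimes\tau)\delta(y\cdot x)$. The two Frobenius relations and commutativity give three expressions for $T$:
\begin{equation}\label{eq:three}
T(y)=\pm\, y\cdot u=\pm(1\otimes f)\delta(y)=\pm\sum_i\tau(x_i''\cdot y)\,x_i'.
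\end{equation}
For $y$ of a given degree, only one bidegree of each coproduct contributes, so the signs are well defined. If $j<0$ then $u=0$, and if $j>0$ then $f=0$. Hence
\begin{equation}\label{eq:zero}
T=0\quad\text{unless}\quad j=0 .
\end{equation}
If $j=0$, then $T$ is multiplication by $u\in V_0$ up to sign. Since $x$ and $\tau$ are arbitrary, this proves (ii).

The number $\tau(\mu\delta(x))=\sum_i\tau(x_i'\cdot x_i'')$ can be non-zero only if $t=|x|-2d$, that is, if $j=d$. In this case $T$ preserves degrees. By the last expression in \eqref{eq:three} it has finite rank, and its trace on $V_n$ is $\pm\sum_{|x_i'|=n}\tau(x_i''\cdot x_i')$. By commutativity,
\[
\tau(\mu\delta(x))=\sum_n\pm\tr(T|_{V_n}).
\]
If $d\neq0$, then $T=0$ by \eqref{eq:zero}. If $d=0$ and $u$ is nilpotent, then $T$ is nilpotent by associativity, and all the traces vanish. This proves (i).
\end{proof}

\begin{lem}\label{lem:degreezero}
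Let $X$ be as in Theorem \ref{thm:blocks}, with $d=0$. Either every element of $V_0$ is nilpotent, or the universal cover of $X$ is acyclic, $\pi$ is finite, and $\K\pi$ has a block of defect zero.
\end{lem}

\begin{proof}
Let $I=\sum_kI_k\,k\in H_0(\Omega X)=\K\pi$ be the stalk of $\theta$ at $(b,b)$. The space $V_0=\K\pi/[\K\pi,\K\pi]$ is spanned by the classes $[g]$ of loops based at $b$. By the definition of the operations,
\begin{equation}\label{eq:V0}
[g]\cdot[h]=\sum_kI_k\,[gkhk^{-1}],\qquad \delta[g]=\sum_kI_k\,[gk^{-1}]\otimes[k].
\end{equation}
If $I=0$, then $V_0\cdot V_0=0$. Assume from now on that $I\neq 0$.

Take $Z=\Omega X$ and attach an edge $\ell:b\to b$. Then $Z(b,b)=\Omega X\times\Omega X$, and the umkehr map is $v\mapsto v\times I$. Sliding the start of $\ell$ along the tautological loop shows that this map is unchanged by the self-equivalence $(\gamma,\ell)\mapsto(\gamma,\gamma\ell)$. Projecting to the second factor, we obtain
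\[
v\,I=\varepsilon(v)\,I\qquad\text{for all } v\in H_*(\Omega X),
\]
where $\varepsilon$ is the augmentation. For $v\in\pi$ this says that all the coefficients $I_k$ are equal, say to $c\neq0$. Hence $\pi$ is finite. Let $v$ be a class of positive degree on the identity component $\Omega_0X$. The part of $vI=0$ lying on $\Omega_0X$ is $cv$, so $v=0$. Thus $\Omega_0X$ is acyclic, and so is the universal cover of $X$.

For $a\in\K\pi$ put $\Tr(a)=\sum_kkak^{-1}$. By \eqref{eq:V0} we have $[a]^{n+1}=c^n[a\Tr(a)^n]$. If $[a]$ is not nilpotent, then neither is $\Tr(a)$. The image of $\Tr$ is an ideal in the centre of $\K\pi$, which is a finite-dimensional commutative algebra. An ideal with a non-nilpotent element contains a block idempotent. A block whose idempotent lies in the image of $\Tr$ has, by definition, trivial defect group.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:blocks}]
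The conditions are necessary by Lemma \ref{lem:Frobenius}, Proposition \ref{prop:trace} (i) and Lemma \ref{lem:degreezero}.

Conversely, assume that they hold. Then $\Delta_!\K$ is the ordinary local system $\K\pi$, and $\theta$ is a non-zero invariant element. So $I=c\sum_kk$ with $c\neq0$. By \eqref{eq:V0},
\[
\mu\delta[a]=c^2[a\,\omega],\qquad\text{where}\quad \omega=\sum_{k,l\in\pi}l^{-1}klk^{-1}.
\]
By a classical formula of Frobenius, $\omega$ acts on the complex representation with irreducible character $\psi$ as the scalar $(|\pi|/\psi(1))^2$. A block of defect zero of $\overline\K\pi$ is a matrix algebra. Its simple module $S$ is the reduction of such a representation for which $|\pi|/\psi(1)$ is non-zero in $\K$; see \cite[Chapter 3]{Na}. The character of $S$ is a non-zero functional on $V_0\otimes\overline\K$, and composing it with $\mu\circ\delta$ multiplies it by a non-zero scalar. Hence $(\mu\circ\delta)^g\neq0$ for all $g$.
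\end{proof}

Now let $X$ be a simply-connected Gorenstein space of dimension $d$, and let $\theta$ be the class of Theorem \ref{thm:Gorenstein}. Let $U\in H^d(X\times X)$ be the image of $\theta$ under $\Delta_!\K\to\K$, and let $\epsilon\in H^d(X)$ be the restriction of $U$ to $X\times\{b\}$. This class spans the image of the evaluation map $E(X)\to H^*(X)$ of \cite{FHT}. We also write $\epsilon$ for its pullback to $LX$.

The space $V_0$ is spanned by the class $c_0$ of the constant loop at $b$. Multiplying a loop by a constant loop does not change it, so
\begin{equation}\label{eq:point}
y\cdot c_0=\pm\,\epsilon\cap y\qquad\text{for all } y\in V.
\end{equation}

We shall use the following observation. Suppose that $H^i(X)=0$ for $i>n$, and let $M$ be a local system whose stalk has homology only in degrees $\geq1$. Then
\begin{equation}\label{eq:top}
H^i(X;M)=0\qquad\text{for } i\geq n.
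\end{equation}
To see this, use the Postnikov tower of $M$. Its $m$th layer contributes $H^{i+m}(X;H_m(M))$, with constant coefficients, and this group vanishes for $i+m>n$.

Versions of the next lemma under additional finiteness hypotheses are due to Murillo \cite{Mu} and Gammelin \cite{Ga}. Our proof is the classical argument with the diagonal class.

\begin{lem}\label{lem:PD}
The class $\epsilon$ is non-zero if and only if $H^*(X)$ is a Poincar\'e duality algebra. The formal dimension of this algebra is then $d$.
\end{lem}

\begin{proof}
Let $v\in H^*(X)$. The classes $v\times1$ and $1\times v$ agree on the diagonal, and $U$ factors through $\Delta_!\K$. Therefore
\begin{equation}\label{eq:central}
(v\times1)\,U=(1\times v)\,U .
\end{equation}
Suppose that $\epsilon\neq 0$, and choose $z\in H_d(X)$ with $\langle\epsilon,z\rangle=1$. For the slant product in the first variable we have $U/z=\pm1$. Hence
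\[
v=\pm\big((1\times v)U\big)/z=\pm\big((v\times1)U\big)/z=\pm\, U/(v\cap z).
\]
So $-\cap z:H^i(X)\to H_{d-i}(X)$ is injective for every $i$. Comparing dimensions for $i$ and $d-i$ shows that it is bijective.

Conversely, let $H^*(X)$ satisfy Poincar\'e duality in dimension $n$. Apply \eqref{eq:top} to the fibre of $b_!\K\to\K$. It follows that $E^n(X)\to H^n(X)$ is an isomorphism. Thus $n=d$ and $\epsilon\neq0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} {\rm (i)} and {\rm (ii)}]
Part (i) follows from Theorems \ref{thm:Gorenstein} and \ref{thm:blocks}, because $X$ is its own universal cover and is not acyclic.

If $H^*(X)$ is not a Poincar\'e duality algebra, then $\epsilon=0$ by Lemma \ref{lem:PD}. So $V\cdot V_0=0$ by \eqref{eq:point}, and $\delta\circ\mu=0$ by Proposition \ref{prop:trace} (ii).

Suppose that $H^*(X)$ is a Poincar\'e duality algebra. Then $d>0$. We derive the formula which Tamanoi \cite{T1} found for manifolds. By \eqref{eq:central}, $U$ is a multiple of the usual diagonal class of this algebra, so that $\Delta^*U=\pm\chi(X)\,\epsilon$. The coproduct is defined by the Gysin class $\Delta^*\theta\in H^d(X;ev_!\K)$ for the evaluation map $ev:LX\to X$. By \eqref{eq:top}, the map $H^d(X;ev_!\K)\to H^d(X)$ is an isomorphism. Hence $\Delta^*\theta$ is obtained by pushing $\Delta^*U$ forward along the section of constant loops.

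It follows that $\delta(x)$ is the image of $\pm\chi(X)\,\epsilon\cap x$ under the map sending a loop $\gamma$ to the pair formed by $\gamma$ and the constant loop at $\gamma(0)$. Since $\epsilon\cdot H^{>0}(X)=0$, this image is
\[
\delta(x)=\pm\chi(X)\,(\epsilon\cap x)\otimes c_0 .
\]
Thus $\delta=0$ if $\chi(X)=0$ in $\K$, and $\delta^{(3)}=0$ in any case because $\epsilon^2=0$.

Regard the class $z$ from the proof of Lemma \ref{lem:PD} as a class of constant loops. Then $z\cdot z$ is the image of $U\cap(z\times z)$ under a projection to $X$, and this is $\pm z$. Therefore
\[
\mu_{0,p,1}(z^{\otimes p})=\pm z,\qquad \mu_{0,p,2}(z^{\otimes p})=\pm\chi(X)\,c_0\otimes c_0 ,
\]
which completes the proof of (ii).
\end{proof}

Part (iii) is proved in Appendix B. The last sentence of Theorem \ref{thm:main} then follows, since at least one of $S^2$ and $\CP^2$ has non-zero Euler characteristic in $\K$.

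\begin{rem}
(i) Proposition \ref{prop:trace} uses only the grading and the Frobenius relations. It therefore applies directly to the Frobenius algebra of \cite{B-G-N-X} for any oriented stack of non-zero dimension.

(ii) Our theorems concern the operations attached to single surfaces. Suppose that these extend to operations parametrized by the homology of mapping class groups, as in \cite{C-M, H-L, Bi}. If $\mu\circ\delta=0$, the gluing axiom shows that every class in the image of a genus stabilization map acts as zero. This is the argument of Tamanoi \cite{T2}. By Theorem \ref{thm:blocks}, it applies to a finite group precisely when the group has no block of defect zero. We make no claim about the remaining, unstable, classes.
\end{rem}

\section{Appendix A: Labeled open-closed theories}

We use open-closed cobordisms with labeled free boundary as in \cite{M-S} and \cite{K}. Call a cobordism {\it positive} if each of its components has non-empty incoming boundary $\din$ and non-empty outgoing boundary $\dout$. We need only the following part of the structure of a labeled TQFT.

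Each labeled $1$-manifold $c$ has a graded vector space $V(c)$, and disjoint unions go to tensor products. Each positive cobordism $\Sigma$ has a degree $\deg\Sigma$, which is additive for gluing and for disjoint union. It acts by a linear map $\mu_\Sigma$ of that degree, which depends only on the diffeomorphism class of $\Sigma$. Cylinders act as the identity. Gluing and disjoint union correspond to composition and tensor product up to non-zero scalars. We write $\sim$ for equality up to a non-zero scalar which depends only on degrees.

In Theorem \ref{thm:labeled} we assume that $V(S^1)=V=H_*(LX)$, and that the two pairs of pants have degree $-d$ and act by non-zero multiples of $\mu$ and $\delta$.

For a connected positive cobordism $\Sigma_0$, let $\Sigma_0^+$ and $\Sigma_0^-$ be obtained by removing an open disc from the interior and declaring the new circle outgoing and incoming, respectively. For a circle or a labeled interval $c$, the cobordism $(c\times I)^-$ defines an action
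\[
A_c:V\otimes V(c)\to V(c).
\]
Gluing two copies of it gives the same cobordism as gluing it to a pair of pants. Hence $A_c$ has degree $-d$, and $A_c(v\otimes A_c(v'\otimes y))\sim A_c(v\cdot v'\otimes y)$.

The interior connected sum $\Sigma_0\#(c\times I)$ has two decompositions. It is obtained by gluing $\Sigma_0^+$ to $(c\times I)^-$, and also by gluing $(c\times I)^+$ to $\Sigma_0^-$. For $c=S^1$ this shows that $\deg\Sigma_0^+=\deg\Sigma_0^-$.

Fix a homogeneous element $x\in V(\din\Sigma_0)$ and a functional $\tau$ on $V(\dout\Sigma_0)$ supported on a single degree. Put
\[
u=(1\otimes\tau)\mu_{\Sigma_0^+}(x),\qquad f=\tau\circ\mu_{\Sigma_0^-}(-\otimes x).
\]
Since the two cobordisms have the same degree, there is an integer $j$ such that $u\in V_j$ and $f$ is supported on $V_{-j}$. Let $T:V(c)\to V(c)$ be the operation of $\Sigma_0\#(c\times I)$ with $x$ and $\tau$ inserted. It has degree $j-d$, and the two decompositions give
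\begin{equation}\label{eq:twoways}
T\sim A_c(u\otimes-)\sim(f\otimes1)\circ\mu_{(c\times I)^+}.
\end{equation}
As in \eqref{eq:zero}, we conclude that $T=0$ unless $j=0$.

\begin{proof}[Proof of Theorem \ref{thm:labeled}]
(i) Suppose that $\Sigma$ has positive genus or at least two windows. In the first case let $c=S^1$, and let $\Sigma_0$ be $\Sigma$ with one handle removed. In the second case let $c$ be the interval labeled by the labels $\lambda,\lambda'$ of two windows, and let $\Sigma_0$ be $\Sigma$ with these windows filled in. In both cases $\Sigma$ arises from $\Sigma_0\#(c\times I)$ by gluing the outgoing copy of $c$ to the incoming copy.

We claim that there are a labeled $1$-manifold $m$ and positive cobordisms
\[
\Sigma_1:\din\Sigma\to c\amalg m,\qquad \Sigma_2:m\amalg c\to\dout\Sigma
\]
such that gluing them along $m$ gives $\Sigma_0\#(c\times I)$. Gluing them along both $m$ and $c$ then gives $\Sigma$.

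If $c=S^1$, take $m=\din\Sigma$, take for $\Sigma_1$ the collar $\din\Sigma\times I$ with one new outgoing circle, and take $\Sigma_2=\Sigma_0^-$.

If $c$ is an interval, then $\Sigma_0\#(c\times I)$ is $\Sigma_0$ with a disc removed. The boundary of this disc consists of the outgoing $c$, a free arc labeled $\lambda$, the incoming $c$, and a free arc labeled $\lambda'$. Place the disc across the inner end of a collar of $\din\Sigma$, in such a way that this end crosses the two free arcs and the outgoing $c$ lies inside the collar. Let $m$ be what remains of the inner end, and cut along $m$. This proves the claim.

Write $\mu_{\Sigma_1}(x)=\sum_ia_i\otimes b_i$ with homogeneous $a_i\in V(c)$ and $b_i\in V(m)$. Up to scalars which depend only on degrees, we have
\[
T(y)=\sum_i\tau\mu_{\Sigma_2}(b_i\otimes y)\,a_i,\qquad
\tau\mu_\Sigma(x)=\sum_i\tau\mu_{\Sigma_2}(b_i\otimes a_i).
\]
So $T$ has finite rank. The number $\tau\mu_\Sigma(x)$ is zero unless $T$ has degree zero, and in that case it is a linear combination of the traces of $T$ on the spaces $V(c)_n$.

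Suppose then that $j=d$. If $d\neq0$, we have $T=0$. If $d=0$, then $u\in V_0$ is nilpotent by Lemma \ref{lem:degreezero}, and $T$ is nilpotent by \eqref{eq:twoways}. In either case the traces vanish. As $x$ and $\tau$ are arbitrary, $\mu_\Sigma=0$.

(ii) Let $X=BG$, so that $d=-\dim G<0$. We first recall that $\delta$ has a counit; compare \cite{K-M, G-L}. Identify $LBG$ with the Borel construction of the conjugation action of $G$ on itself. Let $\kappa\in H^{\dim G}(LBG)$ come from the equivariant Thom class of the point $1\in G$. To compute $(1\otimes\kappa)\delta(x)$, we lift $x$ to the $G$-bundle of pairs $(\gamma,\ell)$, cap with $\kappa(\ell)$, and apply the map $(\gamma,\ell)\mapsto\gamma\ell^{-1}$. The class $\kappa(\ell)$ is supported near the section $\ell=1$, where this map is homotopic to the bundle projection. Its integral along the fibre is $\pm1$. Therefore $(1\otimes\kappa)\delta(x)=\pm x$.

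Apply \eqref{eq:twoways} with $\Sigma_0=S^1\times I$ and $\tau=\kappa$. Then $u\sim x$, and $f\sim\kappa(-\cdot x)$ is supported on $V_{-|x|}$. If $|x|>0$, then $f=0$. If $|x|=0$, then $f=0$ by \eqref{eq:point}, because $\epsilon\in H^d(BG)=0$. Hence $A_c=0$ for every $c$.

Now suppose that $\din\Sigma$ meets two boundary circles $C_1$ and $C_2$. After interchanging them if necessary, $\dout\Sigma$ meets some circle other than $C_1$. Cut $\Sigma$ along a curve parallel to $C_1$. One piece is an annulus containing $C_1$, which is positive when we regard the curve as outgoing. The other piece is $\Sigma_2^-$ for a connected positive cobordism $\Sigma_2$. The new hole of $\Sigma_2^-$ can be moved into the collar of a component $c$ of $\din\Sigma_2$, so its operation factors through $A_c\otimes1=0$. Thus $\mu_\Sigma=0$.
\end{proof}

\section{Appendix B: A space on which all remaining operations are non-zero}

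We prove Theorem \ref{thm:main} (iii). Let the circle $\mathbb T$ act on $S^2$ by rotations, and put $X=E\mathbb T\times_{\mathbb T}S^2$. The two poles give copies $B_1$ and $B_2$ of $B=B\mathbb T$, and $X\simeq B_1\vee B_2=\CP^\infty\vee\CP^\infty$. Let $b$ be the wedge point. The cohomology of $X$ is infinite-dimensional, so Poincar\'e duality fails.

The algebra $A=H_*(\Omega X)$ is the free product of the exterior algebras on two classes $a_1,a_2$ of degree one. It is free over each of them. Hence $H^*(B_i;b_!\K)$ maps isomorphically onto $a_iA\subset A$. Since $A=\K\oplus a_1A\oplus a_2A$, the Mayer-Vietoris sequence shows that $E(X)$ is spanned by the coboundary of $1\in A$. So $X$ is Gorenstein of dimension one. Moreover, the generator of $E(X)$ is the connecting morphism $\K\to b_!\K[1]$ of the Mayer-Vietoris triangle.

\medskip
\noindent
{\it The iterated products.} Attaching an edge from the base point of a loop to $b$ defines a map $J:V_n\to A_{n-1}$. It satisfies $J(x\cdot y)=\pm J(x)J(y)$. Indeed, the left-hand side uses edges $e:a\to a'$ and $r:a\to b$ and the loop $r^{-1}x\,eye^{-1}r$. The substitution $r'=e^{-1}r$ turns this loop into $(r^{-1}xr)(r'^{-1}yr')$.

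By the description of the generator of $E(X)$, the map $J$ is a non-zero multiple of the Mayer-Vietoris boundary for $LX=L_1\cup L_2$, where $L_i=ev^{-1}(B_i)$ and $L_1\cap L_2=\Omega X$. Its image is therefore the kernel of $A\to H_*(L_1)\oplus H_*(L_2)$.

Consider $\eta=a_1a_2+a_2a_1$. The holonomy of the fibration $L_1\to B_1$ is conjugation, and up to sign $\eta$ is the result of letting $a_1\in H_1(\Omega B_1)$ act on $a_2$. Hence $\eta$ maps to zero in $H_*(L_1)$. By symmetry it maps to zero in $H_*(L_2)$. Thus $\eta=J(x)$ for some $x\in V_3$, and
\[
J\big(\mu^{(p)}(x^{\otimes p})\big)=\pm\eta^p=\pm\big((a_1a_2)^p+(a_2a_1)^p\big)\neq0 .
\]

\medskip
\noindent
{\it The iterated coproducts.} Let $\rho:X\to B$ be the projection, and let $\iota:B\to X$ be the section given by the north pole. Let $\theta$ and $\theta_B$ be the classes of Remark \ref{rem:examples} (ii) for $X$ and $B$. Pull $\theta$ back along $\iota\times\iota$, and push the result forward along the map of path spaces induced by $\rho$. The Thom class of the diagonal of $S^2$ restricts at the pole to the Euler class of the tangent plane, which is a generator $s$ of $H^2(B)$. So the class obtained is $\pm s\,\theta_B$, which is non-zero. In particular $\theta\neq0$, and by \eqref{eq:lowest} it is the class of Theorem \ref{thm:Gorenstein}.

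The operation $\delta^{(q)}$ attaches $q-1$ edges, all at the base point of the given loop. By naturality, for $y\in H_*(LB)$ we have
\[
(L\rho)_*^{\otimes q}\,\delta^{(q)}\,(L\iota)_*(y)=\pm\,\delta_B^{(q)}(s^{q-1}\cap y),
\]
where $\delta_B$ is the coproduct of $B$. We saw in Appendix A that $\delta_B$ has a counit, so $\delta_B^{(q)}$ is injective. The cap product with $s$ is surjective on $H_*(LB)=H_*(B\times\mathbb T)$. Hence $\delta^{(q)}\neq0$ for every $q$, and the proof of Theorem \ref{thm:main} is complete.

\end{document}
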